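\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\EE{{\mathcal E}}
\def\P{{\mathcal P}}
\def\W{{\mathcal W}}
\def\F{{\mathcal F}}
\def\C{{\mathcal C}}
\def\emp{\widehat\mu^n}
\def\TV{{\mathrm{TV}}}
\def\Hel{{\mathrm{Hel}}}

\title{Optimal rates for the strong form of propagation of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $n$ diffusions interacting through a drift which is measurable in the path and Lipschitz in the empirical measure, for a possibly weighted total variation norm. We show that any $k$ of them are within relative entropy $O(k^2/n^2)$ of being independent, and that the same holds in every R\'enyi divergence for $k$ up to a constant multiple of $n$. They converge in total variation to the McKean-Vlasov limit if and only if an explicit sampling bias vanishes. If the drift has an $\alpha$-H\"older derivative in the measure, the rate is $k^2/n^2+k/n^{2\alpha}$, and this is optimal. For displacement monotone drifts and $\alpha=1$, the rate holds uniformly in time without any smallness condition. We also find the best constant in a large deviation bound of Lacker. The proofs combine Girsanov's theorem with Hoeffding's decomposition and do not iterate a hierarchy.
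\end{abstract}

\maketitle

\section{Introduction}

This paper studies the distance between the law $P^{n,k}$ of the first $k$ paths of the particle system
\begin{equation}\label{particles}
dX^i_t=b(t,X^i,\emp)\,dt+\sigma(t,X^i)\,dW^i_t,\qquad \emp=\frac1n\sum_{j=1}^n\delta_{X^j},
\end{equation}
started from i.i.d.\ positions, and the product $\mu^{\otimes k}$, where $\mu$ solves the McKean-Vlasov equation
\begin{equation}\label{MV}
dX_t=b(t,X,\mu)\,dt+\sigma(t,X)\,dW_t,\qquad \mu=\mathrm{Law}(X).
\end{equation}
Lacker \cite[Theorem 2.5]{Lac18} proved that $P^{n,k}\to\mu^{\otimes k}$ in total variation for fixed $k$, with no regularity of $b$ in the path variable. He assumed a continuity property in the $\tau$-topology and an entropy inequality, the latter being satisfied when $b$ is Lipschitz in total variation. His theorem gives no rate.

Rates have since been found under further structure. Jabir \cite{Jabir}, building on Jabin and Wang \cite{JW}, obtained $O(\sqrt{k/n})$ in total variation under a subgaussian condition on the interaction. The optimal order $k^2/n^2$ in relative entropy was discovered by Lacker \cite{Lac23} for pairwise interactions, using the BBGKY hierarchy. Hess-Childs and Rowan \cite{HR} upgraded it to the $\chi^2$ divergence of time marginals, for bounded pairwise interactions and $k=o(n^{2/3})$, and Zhang \cite{Zhang} treated R\'enyi divergences at stationarity under weak interaction. For general dependence on the measure, the best result we know is that of Arnese and Lacker \cite{AL}. They prove the entropy bound $O(k^2/n^2)$ for Markovian drifts with six bounded derivatives in space and measure (two Wasserstein derivatives suffice in dimension one), and they show that it can fail for Lipschitz drifts.

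Our main result, Theorem \ref{th:main}, shows that this failure concerns only the law of a \emph{single} particle. For every Lipschitz drift, $P^{n,k}$ is within $O(k^2/n^2)$ of the product of its own marginals. The one-particle error is governed by a sampling bias, which yields a necessary and sufficient condition for chaos in total variation. One Lipschitz derivative in the measure, and no regularity in space, then gives the full rate $k^2/n^2$. These bounds hold on path space, with the arguments of the divergence in either order, and for every R\'enyi order. Theorem \ref{th:LD} gives the optimal constant in the large deviation part of \cite[Theorem 2.5]{Lac18}, correcting the one stated there. Theorem \ref{th:UiT} removes the smallness condition from the uniform-in-time theorem of \cite{AL}, where this is posed as an open question even for the pairwise interactions of \cite{LL}.

The main idea is that a suboptimal bound improves itself. A change of measure from \cite{Lac18} shows that the $\chi^2$ divergence of $\ell$ particles from the product of their marginals is bounded when $\ell$ is a small multiple of $n$. Their density has no first-order term in its Hoeffding decomposition \cite{Hoeffding}, so passing from $\ell$ to $k$ particles gains a factor $(k/\ell)^2$. Hoeffding decompositions of particle densities have been used before to estimate correlations, for instance in \cite{DJ}.

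Section \ref{se:results} contains the statements and examples. Section \ref{se:prelim} proves the sampling estimates and well-posedness, and Sections \ref{se:main}--\ref{se:UiT} prove the three theorems.

\section{Main results}\label{se:results}

\subsection{Notation and divergences}
Let $\P(E)$ be the set of probability measures on a Polish space $E$, with the Borel $\sigma$-field of weak convergence, and write $\langle m,f\rangle=\int f\,dm$. The $\tau$-topology is generated by the maps $m\mapsto\langle m,f\rangle$ with $f$ bounded and measurable. For a Borel weight $w\ge1$, let $\P_w(E)=\{m:\langle m,w\rangle<\infty\}$ and $\|m-m'\|_w=\int w\,d|m-m'|$. The choice $w\equiv1$ gives $\|\cdot\|_\TV$. We write $\W_1$ for the Wasserstein distance.

Let $H$ denote relative entropy. Set $R_1=H$ and, for $p>1$,
\[
R_p(m|m')=\frac1{p-1}\log\int\Big(\frac{dm}{dm'}\Big)^p dm',
\]
with the value $\infty$ unless $m\ll m'$. We use the symmetrized divergence
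\[
D_p(m,m')=\max\{R_p(m|m'),\,R_p(m'|m)\}.
\]
Recall that $R_p$ increases with $p$, is additive over products, and decreases under measurable maps. By Cauchy-Schwarz,
\begin{equation}\label{triangle}
D_p(m,m'')\le 2D_{2p}(m,m')+2D_{2p}(m',m''),\qquad p\ge2 .
\end{equation}
The Hellinger distance, $\Hel^2(m,m')=\int(\sqrt{dm}-\sqrt{dm'})^2$, satisfies $\Hel^2\le H$ and $\Hel^2\le\|\cdot\|_\TV$. The weighted Pinsker inequality \cite[Theorem 2.1]{BV} states that
\begin{equation}\label{pinsker}
\|m-m'\|_w^2\le 2K\big(1+\log\langle m',e^{w^2/K}\rangle\big)H(m|m'),\qquad K>0.
\end{equation}
Finally, if $\pi\in\P(E^k)$ has all marginals equal to $\nu$, then
\begin{equation}\label{chain}
H(\pi|m^{\otimes k})=H(\pi|\nu^{\otimes k})+kH(\nu|m).
\end{equation}

\subsection{The McKean-Vlasov equation}
Fix $T>0$, $\lambda_0\in\P(\R^d)$ and $\C=C([0,T];\R^d)$. For $m\in\P(\C)$, let $m^t$ be the law of the stopped path $x_{\cdot\wedge t}$ and $m_t$ the law of $x_t$. We will use the following assumptions.
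\begin{itemize}
\item[(A)] We have $b(t,x,m)=b_0(t,x)+\sigma(t,x)\beta(t,x,m)$, where the coefficients are Borel and depend on $(x,m)$ only through $(x_{\cdot\wedge t},m^t)$. The matrix $\sigma$ is invertible. The equation $dX_t=b_0(t,X)dt+\sigma(t,X)dW_t$, $X_0\sim\lambda_0$, has a pathwise unique strong solution, whose law we call $\gamma$.
\item[(L)] There are $\kappa>0$ and a Borel $w:\C\to[1,\infty)$, with $w(x_{\cdot\wedge t})\le w(x)$ and $\langle\gamma,e^{w^2/\kappa}\rangle\le\kappa$, such that for all $t,x$ and $m,m'\in\P_w(\C)$,
\[
|\beta(t,x,m)|\le\kappa\langle m,w\rangle,\qquad |\beta(t,x,m)-\beta(t,x,m')|\le\kappa\|m-m'\|_w .
\]
\item[(S$_\alpha$)] Here $\alpha\in(0,1]$. For each $(t,x)$, the function $U=\beta(t,x,\cdot)$ has a measurable derivative $DU$ such that, for $m,m'\in\P_w(\C)$,
\begin{gather*}
U(m')-U(m)=\int_0^1\big\langle m'-m,DU(m+s(m'-m),\cdot)\big\rangle\,ds,\\
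|DU(m,y)|\le\kappa w(y),\qquad |DU(m,y)-DU(m',y)|\le\kappa w(y)\|m-m'\|_w^\alpha .
\end{gather*}
\end{itemize}
With $b_0=0$ and $w\equiv1$, (L) consists of the boundedness and total variation Lipschitz conditions of \cite{Lac18}, imposed on $\sigma^{-1}b$. With $\sigma=I$, $w(x)=1+\|x\|_\infty$ and $\lambda_0$ subgaussian, it covers drifts which are $\W_1$-Lipschitz in the measure and either bounded or Lipschitz in space. In the latter case take $b_0=b(\cdot,\cdot,\delta_0)$.

Averaging the drift over an i.i.d.\ sample gives
\[
\beta_n(t,x,m)=\int\beta\Big(t,x,\frac1n\sum_{j=1}^n\delta_{y_j}\Big)\,m^{\otimes n}(dy).
\]

\begin{proposition}\label{pr:wellposed}
Under (A) and (L), equation \eqref{MV} with $X_0\sim\lambda_0$ has a unique weak solution $\mu\in\P_w(\C)$. The same equation with $\beta_n$ in place of $\beta$ has a unique weak solution $\rho_n\in\P_w(\C)$. The functions $\beta(\cdot,\cdot,\mu)$ and $\beta_n(\cdot,\cdot,\rho_n)$, and the integrals of $e^{w^2/(2\kappa)}$ under $\mu$ and $\rho_n$, are bounded in terms of $T$ and $\kappa$.
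\end{proposition}

\subsection{Propagation of chaos}
Let $n\ge2$, and let $P^n$ be the law of \eqref{particles} with initial law $\lambda_0^{\otimes n}$. It exists and is unique by Girsanov's theorem; see Section \ref{se:prelim}. Write $\nu_n=P^{n,1}$, and define the \emph{sampling bias} $\varepsilon_n$ by
\[
\varepsilon_n^2=\int_\C\int_0^T|\beta_n(t,x,\mu)-\beta(t,x,\mu)|^2\,dt\,\mu(dx).
\]
This quantity involves only i.i.d.\ samples from $\mu$.

\begin{theorem}\label{th:main}
Assume (A) and (L), and let $p\ge1$. There are $c_p>0$ and $C<\infty$, depending only on $(p,d,T,\kappa)$ and with $c_1=1$, such that the following hold for $1\le k\le c_pn$.
\begin{enumerate}
\item The particles are nearly independent:
\[
D_p(P^{n,k},\nu_n^{\otimes k})\le C\,\frac{k(k-1)}{n^2}.
\]
\item We have $D_p(P^{n,k},\mu^{\otimes k})\le Ck(\varepsilon_n^2+1/n)$. Conversely,
\[
\frac1kH(P^{n,k}|\mu^{\otimes k})\ge\Hel^2(\nu_n,\mu)\ge\frac{\varepsilon_n^2}{C}-\frac Cn .
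\]
\item If (S$_\alpha$) holds as well, then
\[
D_p(P^{n,k},\mu^{\otimes k})\le C\Big(\frac{k^2}{n^2}+\frac{k}{n^{2\alpha}}\Big).
\]
\end{enumerate}
\end{theorem}

By (1) and \eqref{chain}, every drift satisfying (L) obeys
\[
H(P^{n,k}|\mu^{\otimes k})=kH(\nu_n|\mu)+O(k^2/n^2),\qquad 1\le k\le n .
\]
Under (L) alone, part (2) determines $H(\nu_n|\mu)$ only up to constant factors and an additive $O(1/n)$. This is enough to characterize convergence.

\begin{corollary}\label{co:iff}
Under (A) and (L), the following are equivalent:
(i) $\varepsilon_n\to0$; (ii) $\|\nu_n-\mu\|_\TV\to0$; (iii) $D_p(P^{n,k},\mu^{\otimes k})\to0$ for all $k$ and $p$. They imply that $P^n(\emp\notin O)\to0$ for every measurable $\tau$-neighborhood $O$ of $\mu$.
\end{corollary}

\begin{proof}
The equivalences follow from Theorem \ref{th:main}(2) and Pinsker's inequality. By (iii) with $k=2$, we have $\langle\emp,f\rangle\to\langle\mu,f\rangle$ in $L^2$ for bounded measurable $f$, which gives the last claim.
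\end{proof}

Condition (i) is not automatic. It fails for $d=1$, $b_0=0$, $\sigma=1$ and $\beta(t,x,m)$ equal to the total mass of the atoms of $m^t$.

\begin{remark}\label{re:AL}
Suppose $\sigma=I$, $\lambda_0$ is subgaussian, and $b=V(x_t,m_t)$ is Lipschitz in $x_t$ with bounded first and second Wasserstein derivatives. Then (L) and (S$_1$) hold, with $DV(x,m,y)=\int_0^1\nabla_\W V(x,m,sy)\,y\,ds$. Thus Theorem \ref{th:main}(3) contains the finite-horizon entropy bound of \cite{AL}, with two derivatives instead of six.
\end{remark}

The next result has the hypotheses of \cite[Theorem 2.5]{Lac18}. For $x>0$, let $\theta(x)\in(0,1)$ be the solution of $\theta-1-\log\theta=x/2$.

\begin{theorem}\label{th:LD}
Assume (A), let $\beta$ be bounded, and let $\mu$ solve \eqref{MV}. Suppose that for all $s<t$ the function
\[
F_{s,t}(m)=\int_\C\int_s^t|\beta(u,x,m)-\beta(u,x,\mu)|^2\,du\,m(dx)
\]
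is measurable and $\tau$-continuous, and that $F_{s,t}(m)\le L(t-s)H(m|\mu)$ for some $L>0$. Then, for every measurable $\tau$-open set $O\ni\mu$,
\[
\limsup_{n\to\infty}\frac1n\log P^n(\emp\notin O)\le-\theta(LT)\inf_{m\notin O}H(m|\mu).
\]
For every $L$ and $T$, this statement is false with any larger constant in place of $\theta(LT)$.
\end{theorem}

\begin{remark}
The arXiv version of \cite{Lac18} states this bound with $e^{-LT}$. Since $\theta(x)\sim e^{-1-x/2}$ as $x\to\infty$, our constant is better for large $LT$. Since $1-\theta(x)\sim\sqrt x$ as $x\to0$, the constant $e^{-LT}$ is incorrect for small $LT$. The final limit $p,q\to\infty$ in that proof equals $0$ rather than $e^{-LT}$. Fixed $p$ and $q$ give a positive constant, so the other conclusions of \cite{Lac18} are unaffected.
\end{remark}

\begin{theorem}\label{th:UiT}
Let $\sigma=I$ and $b(t,x,m)=V(x_t,m_t)$ for $t\ge0$, and let $\lambda_0$ be subgaussian. Suppose $V$ is Lipschitz on $\R^d\times(\P_1(\R^d),\W_1)$, and that $V(x,\cdot)$ satisfies (S$_1$) on $\R^d$ with $w(y)=1+|y|$, uniformly in $x$. Suppose that for some $\lambda>0$ and all square integrable $X,Y$,
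\begin{equation}\label{monotone}
\E\big[(V(X,\mathrm{Law}(X))-V(Y,\mathrm{Law}(Y)))\cdot(X-Y)\big]\le-\lambda\E|X-Y|^2 .
\end{equation}
Then $\sup_{t\ge0}H(P^{n,k}_t|\mu_t^{\otimes k})\le Ck^2/n^2$ for all $1\le k\le n$. Moreover, for each $p\ge1$ there are $c,C>0$ such that $\sup_{t\ge0}D_p(P^{n,k}_t,\mu_t^{\otimes k})\le Ck^2/n^2$ for $k\le cn$.
\end{theorem}

The corresponding theorem in \cite{AL} also requires six derivatives and $\sup|\nabla_\W V|_{\mathrm{op}}^2<\lambda^2/3$.

\subsection{A rank-based interaction}
Take $d=1$, $\sigma=1$ and $b(t,x,m)=g(m_t(-\infty,x_t])$, as in \cite{Lac18}. If $g$ is Lipschitz, then (L) holds with $w\equiv1$, and $\varepsilon_n^2=O(1/n)$. So $P^{n,k}$ is within $O(k^2/n^2)$ of $\nu_n^{\otimes k}$ and within $O(k/n)$ of $\mu^{\otimes k}$. If $g'$ is Lipschitz, then (S$_1$) holds and $\|P^{n,k}-\mu^{\otimes k}\|_\TV=O(k/n)$ for any $\lambda_0$. This drift is discontinuous, and it is not pairwise unless $g$ is affine.

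\subsection{Optimality}
Take $d=T=\sigma=1$, $b_0=0$ and $\beta(t,x,m)=G(m_0)$, with $G$ bounded and $G(\lambda_0)=0$. Then $\mu=\gamma$ and
\[
Y^i:=X^i_1-X^i_0=G(\emp_0)+W^i_1 .
\]
In (a)--(c), the $\xi_i=X^i_0$ are uniform on $\{-1,1\}$, and $s(m)=\langle m,\mathrm{sgn}\rangle$.

\smallskip\noindent(a) \emph{The order $k(k-1)/n^2$ is attained.} Let $G=s$, which satisfies (L) and every (S$_\alpha$). The statistic
\[
\Phi=\sum_{i\ne j\le k}\xi_iY^j=\Big(\sum_{i\le k}\xi_i\Big)\Big(\sum_{j\le k}Y^j\Big)-\sum_{i\le k}\xi_iY^i
\]
has mean $k(k-1)/n$ under $P^{n,k}$ and mean $0$ under $\nu_n^{\otimes k}$. Its second moment is $O(k^2)$ under both, because each of the first two sums is $O(\sqrt k)$ in $L^4$. By Cauchy-Schwarz,
\[
\langle\pi-\pi',\Phi\rangle^2\le2\langle\pi+\pi',\Phi^2\rangle\,\Hel^2(\pi,\pi').
\]
Hence $H(P^{n,k}|\nu_n^{\otimes k})\ge c(k-1)^2/n^2$. By \eqref{chain}, the same lower bound holds relative to any $m^{\otimes k}$.

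\smallskip\noindent(b) \emph{Lipschitz cannot be weakened to H\"older in (1).} Let $G=\mathrm{sgn}(s)|s|^\alpha$ with $\alpha<1$. Then $\E Y^1=0$ and $\E Y^1Y^2\ge cn^{-\alpha}$, so the same inequality gives $H(P^{n,2}|\nu_n^{\otimes2})\ge cn^{-2\alpha}$.

\smallskip\noindent(c) \emph{The restriction $k\le c_pn$ is needed for $p>1$.} Let $G=Ks$, and let $B$ be the event that $\xi_1=\dots=\xi_k=1$ and $\sum_{i\le k}Y^i\ge Kk^2/n$. By symmetry $P^{n,k}(B)\ge2^{-k-1}$, while $\mu^{\otimes k}(B)\le2^{-k}e^{-K^2k^3/(2n^2)}$. Therefore
\[
R_p(P^{n,k}|\mu^{\otimes k})\ge\frac{K^2k^3}{2n^2}-\frac{(k+p)\log2}{p-1}.
\]
For any $\delta\in(0,1]$ and $k\ge\delta n$, this grows linearly in $n$ once $K$ is large enough.

\smallskip\noindent(d) \emph{The term $k/n^{2\alpha}$ is attained.} Let $\lambda_0$ be uniform on $[0,1]$, let $(A_j)$ be a Borel partition of $\R$ with $p_j=\lambda_0(A_j)$, and set $G(m)=\sum_j|m(A_j)-p_j|^{1+\alpha}$. Then (L) and (S$_\alpha$) hold with $w\equiv1$ and an absolute constant $\kappa$. A cell with $p_j\le1/(2n)$ contains exactly one initial position with probability at least $np_j/2$. Since $Y^1$ is standard normal under $\mu$, \eqref{chain} gives
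\[
H(P^{n,k}|\mu^{\otimes k})\ge\frac k2(\E Y^1)^2\ge\frac{k}{128\,n^{2\alpha}}\Big(\sum_{j:\,p_j\le1/(2n)}p_j\Big)^2 .
\]
Taking $2n$ equal cells matches Theorem \ref{th:main}(3). The single partition with $p_j\propto1/(j\log^2(j+1))$ matches it for all $n$, up to a factor $\log^2n$. When $\alpha=0$, the function $G=2\sum_j(p_j-m(A_j))_+$ is $\tau$-continuous and Lipschitz, and the last sum can vanish arbitrarily slowly. So no rate of convergence to $\mu$ holds under the hypotheses of \cite{Lac18} alone.

\section{Sampling estimates, existence and uniqueness}\label{se:prelim}

From now on, $c$ and $C$ denote positive constants independent of $n$ and $k$, which may change from line to line. The bias estimate below uses an interpolation from \cite{ST}.

\begin{lemma}\label{le:sample}
Let $U:E\times\P_w(E)\to\R^d$ be measurable and $\kappa$-Lipschitz in its second argument for $\|\cdot\|_w$. Define $U_n$ from $U$ as $\beta_n$ was defined from $\beta$. Then $U_n(x,\cdot)$ is $\kappa$-Lipschitz. Let $X^1,\dots,X^n$ be i.i.d.\ with a law $m$ satisfying $\langle m,e^{w^2/K}\rangle\le K$, and let $r\ge2$. With constants depending only on $(\kappa,K,d,r)$:
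\begin{enumerate}
\item $\E\exp\big(cn|U(X^1,\emp)-U_n(X^1,m)|^2\big)\le2$.
\item If each $U(x,\cdot)$ satisfies (S$_\alpha$), then $|U_n(x,m)-U(x,m)|\le Cn^{-\alpha}$. Moreover, the function $h(x,y)=\E[U(x,\emp)\,|\,X^1=y]-U_n(x,m)$ satisfies $|h(x,y)|\le Cw(y)/n$ and $\langle m,h(x,\cdot)\rangle=0$, and the remainders
\begin{align*}
R_x&=U(x,\emp)-U_n(x,m)-\sum_{j=1}^nh(x,X^j),\\
R'&=U(X^1,\emp)-U_n(X^1,m)-\sum_{j=2}^nh(X^1,X^j)
\end{align*}
have $L^r$ norm at most $Cn^{-\alpha}$, uniformly in $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$ and omit it from the notation. Moving one sample point from $y$ to $y'$ changes $U(\emp)$ by at most $\kappa(w(y)+w(y'))/n$. This gives the bound on $h$. Also, changing the law of one sample point from $m$ to $m'$ changes the expectation by at most $\kappa\|m-m'\|_w/n$, as one sees by coupling the positive and negative parts of $m-m'$. Doing this $n$ times proves the Lipschitz bound for $U_n$.

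Write $\E_I$ for conditional expectation given $(X^i)_{i\in I}$, and let $[i]=\{1,\dots,i\}$. The martingale increments $(\E_{[i]}-\E_{[i-1]})U(\emp)$ are bounded by $\kappa(w(X^i)+\langle m,w\rangle)/n$. Their coordinates are thus conditionally subgaussian with variance proxy $C/n^2$, and so $\E\exp(cn|U(\emp)-U_n(m)|^2)\le2$ for each fixed $x$. To allow $x=X^1$, replace $X^1$ inside $\emp$ by an independent copy $X^0$ and condition on $X^1$. The error is at most $\kappa(w(X^0)+w(X^1))/n$. This proves (1), and it also reduces the bound on $R'$ to the bound on $R_x$.

For the bias, set $\eta_i=(\delta_{X^i}-m)/n$ and $m_i=m+\eta_1+\dots+\eta_i$. These are probability measures, with $m_n=\emp$. By (S$_\alpha$),
\[
\big|U(m_i)-U(m_{i-1})-\langle\eta_i,DU(m_{i-1},\cdot)\rangle\big|\le\kappa\|\eta_i\|_w^{1+\alpha}.
\]
The linear term has mean zero, and the right side has mean $O(n^{-1-\alpha})$. Sum over $i$.

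Finally, $R_x=\sum_i\sum_{j<i}d_{ij}$, where
\[
d_{ij}=\big(\E_{[j]\cup\{i\}}-\E_{[j-1]\cup\{i\}}-\E_{[j]}+\E_{[j-1]}\big)U(\emp).
\]
Let $\eta$ and $\eta'$ be the changes in $\emp$ caused by resampling $X^i$ and $X^j$. Then $d_{ij}$ is a conditional expectation of $U(\emp+\eta+\eta')-U(\emp+\eta)-U(\emp+\eta')+U(\emp)$. By (S$_\alpha$) this is bounded by $\kappa\|\eta\|_w\|\eta'\|_w^\alpha$, so $\|d_{ij}\|_r\le Cn^{-1-\alpha}$. For fixed $i$, the $d_{ij}$ are martingale differences in $j$, and the inner sums are martingale differences in $i$. Two applications of the Burkholder and Minkowski inequalities give $\|R_x\|_r^2\le C\sum_{j<i}\|d_{ij}\|_r^2\le Cn^{-2\alpha}$.
\end{proof}

For a bounded progressive $u$, let $\gamma^u$ be the law of the solution of $dX=(b_0+\sigma u)dt+\sigma dW$, $X_0\sim\lambda_0$. By (A) and Girsanov's theorem, this law is unique, as is the law of any finite number of such equations with independent initial states and Brownian motions. Moreover,
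\begin{equation}\label{girsanov}
H\big((\gamma^u)^t\,\big|\,(\gamma^{u'})^t\big)=\frac12\int_\C\int_0^t|u-u'|^2\,ds\,d\gamma^u .
\end{equation}
Write $\EE(N)=\exp(N-\frac12[N])$. We will use Novikov's criterion in its local form: $\EE(N)$ is a martingale if half the increment of $[N]$ over each interval of some partition is exponentially integrable \cite[Corollary 3.5.14]{KS}. Under (L) we have $\sum_i|\beta(t,X^i,\emp)|^2\le\kappa^2\sum_jw(X^j)^2$. Hence this criterion constructs $P^n$ from $\gamma^{\otimes n}$, and the usual localization argument gives uniqueness in law.

\subsection*{Proof of Proposition \ref{pr:wellposed}}
We add a weight to the fixed point argument of \cite{Lac18}. By Lemma \ref{le:sample}, $\beta_n$ obeys the same bounds as $\beta$, so it suffices to treat $\beta$. Let $\Phi(m)=\gamma^{\beta(\cdot,\cdot,m)}$. The entropy inequality and \eqref{girsanov} give
\[
\kappa^{-1}\langle\Phi(m)^t,w\rangle^2\le H(\Phi(m)^t|\gamma^t)+\log\kappa\le\frac{\kappa^2}2\int_0^t\langle m^s,w\rangle^2ds+\log\kappa .
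\]
For large $A=A(\kappa)$, the set $\{m:\langle m^t,w\rangle^2\le Ae^{At}\ \forall t\}$ is therefore invariant under $\Phi$. It contains $\gamma$, is complete for $\|\cdot\|_w$, and by Gronwall's inequality contains every fixed point in $\P_w(\C)$. On this set $\beta$ is uniformly bounded. Hence $d\Phi(m)/d\gamma$ is bounded in $L^2(\gamma)$, and $\langle\Phi(m),e^{w^2/(2\kappa)}\rangle\le C$. Now \eqref{pinsker} and \eqref{girsanov} yield
\[
\|\Phi(m)^t-\Phi(m')^t\|_w^2\le C\int_0^t\|m^s-(m')^s\|_w^2\,ds ,
\]
so some iterate of $\Phi$ is a contraction. \hfill\qedsymbol

\section{Proof of Theorem \ref{th:main}}\label{se:main}

\subsection{From the rate $k/n$ to the rate $k^2/n^2$}
This step involves no dynamics. Let $\psi_r(z)=z^r-1-r(z-1)$, which is nonnegative for $r\notin(0,1)$. For a positive probability density $g$ with respect to $m$ and for $p>1$,
\begin{equation}\label{psi}
(p-1)D_p(gm,m)\le\max_{r\in\{p,1-p\}}\langle m,\psi_r(g)\rangle .
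\end{equation}

\begin{proposition}\label{pr:static}
Let $\pi\in\P(E^n)$ be exchangeable, with marginals $\pi^k=f_k\rho^{\otimes k}$, where $f_k>0$. Let $\nu=\pi^1$. Suppose that for some $a\in(0,1]$,
\begin{equation}\label{crude}
\int f_k^r\,d\rho^{\otimes k}\le2^{r^2k/(an)}\qquad\text{whenever } |r|\ge1\text{ and }r^2k\le an .
\end{equation}
Then for $p\ge2$ and $1\le k\le an/(36p^2)$, with $C=C(a,p)$,
\[
D_p(\pi^k,\nu^{\otimes k})\le C\frac{k(k-1)}{n^2},\qquad D_p(\nu,\rho)\le C\Big(H(\nu|\rho)+\frac1{n^2}\Big).
\]
\end{proposition}

\begin{proof}
Let $g_k=d\pi^k/d\nu^{\otimes k}=f_k/f_1^{\otimes k}$ and $\delta_k=(9k/(an))^{1/2}$. Suppose $\delta_k\le1/2$, and let $r=\pm1/\delta_k$. Then $2\le|2-2r|\le3|r|$, so Cauchy-Schwarz and \eqref{crude} give
\begin{equation}\label{gk}
\int g_k^r\,d\nu^{\otimes k}\le\Big(\int f_k^{2r}d\rho^{\otimes k}\Big)^{1/2}\Big(\int f_1^{2-2r}d\rho\Big)^{k/2}\le2^{2/9+1/2}\le2 .
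\end{equation}
In particular, $\int g_\ell^2\,d\nu^{\otimes\ell}\le2$ for $\ell=\lfloor an/36\rfloor$.

Expand $g_\ell$ in its orthogonal Hoeffding decomposition in $L^2(\nu^{\otimes\ell})$:
\[
g_\ell=\sum_{I\subset[\ell]}g^I,\qquad g^I=\prod_{i\in I}(1-\Pi_i)\prod_{i\in[\ell]\setminus I}\Pi_i\,g_\ell,
\]
where $\Pi_i$ integrates the $i$th variable against $\nu$. We have $g^\emptyset=1$, and $g^{\{i\}}=0$ because the marginals of $\pi^\ell$ equal $\nu$. By exchangeability, $\|g^I\|_2^2=a_{|I|}$ depends only on $|I|$. For $2\le k\le\ell$ we have $g_k=\sum_{I\subset[k]}g^I$. Since $\binom kj/\binom\ell j$ is nonincreasing in $j$,
\begin{equation}\label{hoeffding}
H(\pi^k|\nu^{\otimes k})\le\|g_k-1\|_2^2=\sum_{j=2}^k\binom kja_j\le\frac{k(k-1)}{\ell(\ell-1)}\|g_\ell-1\|_2^2\le C\frac{k(k-1)}{n^2}.
\end{equation}

It remains to pass from $H$ to $D_p$. Let $g$ be a density with $\langle m,e^{|\log g|/\delta}\rangle\le4$, where $\delta\le1/(2p)$, and let $r\in\{p,1-p\}$. Where $|\log g|\le1$, we have $\psi_r(g)\le C(g\log g-g+1)$. Elsewhere,
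\[
\psi_r(g)\le Ce^{p|\log g|}\le Ce^{-1/(2\delta)}e^{|\log g|/\delta}.
\]
Thus \eqref{psi} gives $D_p(gm,m)\le C(H(gm|m)+\delta^4)$. Apply this to $g_k$ with $\delta=\delta_k$, using \eqref{gk} and \eqref{hoeffding}, and to $f_1$ with $\delta=\delta_1$, using \eqref{crude}. As $\delta_k^4=Ck^2/n^2$, both claims follow; the first is trivial for $k=1$.
\end{proof}

\subsection{Changes of measure}
Let $N$ be a continuous local martingale with $N_0=0$, and let $r\in\R$. Since $\EE(N)^r=\EE(2rN)^{1/2}\exp((r^2-r/2)[N])$, we have
\begin{equation}\label{moment}
\E\,\EE(N)_T^r\le\big(\E\exp((2r^2-r)[N]_T)\big)^{1/2}.
\end{equation}
The next lemma is the H\"older iteration of \cite{Lac18}, with exponents that vary in time.

\begin{lemma}\label{le:holder}
Let $0=t_0<\dots<t_M=T$ and $1>\theta_0>\dots>\theta_M>0$, and set
\[
\Lambda_j=\frac{\theta_{j-1}}{2(1-\theta_{j-1})(\theta_{j-1}-\theta_j)} .
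\]
For every $\F_T$-measurable $G\ge0$,
\[
\E[\EE(N)_TG]\le\|G\|_{1/\theta_M}\prod_{j=1}^M\Big(\E\exp\big(\Lambda_j([N]_{t_j}-[N]_{t_{j-1}})\big)\Big)^{\theta_{j-1}-\theta_j}.
\]
\end{lemma}

\begin{proof}
Let $G_j=\E[G\,\EE(N)_T/\EE(N)_{t_j}\,|\,\F_{t_j}]$. Then $G_M=G$, and the left side is $\E G_0\le\|G_0\|_{1/\theta_0}$. Fix $j$. Let $N'$ be the increment of $N$ over $[t_{j-1},t_j]$, let $r=1/\theta_{j-1}$, and let $r'$ be the conjugate exponent. We have
\[
G_{j-1}=\E[\EE(N')G_j\,|\,\F_{t_{j-1}}],\qquad \EE(N')=\EE(r'N')^{1/r'}e^{[N']/(2(r-1))}.
\]
Conditional H\"older and the supermartingale property of $\EE(r'N')$ give $\|G_{j-1}\|_r\le\|G_je^{[N']/(2(r-1))}\|_r$. By H\"older again, this is at most $\|G_j\|_{1/\theta_j}(\E e^{\Lambda_j[N']})^{\theta_{j-1}-\theta_j}$.
\end{proof}

For the rest of this section, write $\rho=\rho_n$ and $\nu=\nu_n$. Work on $\C^n$ under $P=\rho^{\otimes n}$, and let $W^i$ be the Brownian motion driving $X^i$. For $I\subset[n]$, define
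\[
\Delta^i_t=\beta(t,X^i,\emp)-\beta_n(t,X^i,\rho),\qquad N^I=\sum_{i\in I}\int_0^\cdot\Delta^i_t\cdot dW^i_t,\qquad Z^I=\EE(N^I)_T .
\]
Lemma \ref{le:sample}(1) gives $\E\exp(cn|\Delta^i_t|^2)\le2$. Split $[0,T]$ into $M$ equal intervals of length at most $c/2$. By Jensen's inequality, the increment of $[N^I]$ over each of them satisfies $\E e^{2([N^I]_{t_j}-[N^I]_{t_{j-1}})}\le2$. So $Q^I=Z^IP$ is a probability measure, and $Q^{[n]}=P^n$. Lemma \ref{le:holder} with $\theta_j=2^{-j-1}$, for which $\Lambda_j\le2$, now gives
\begin{equation}\label{transfer}
\E^{Q^I}G\le2\|G\|_{L^q(P)},\qquad q=2^{M+1},\quad G\ge0 .
\end{equation}
Put $A^i=n\int_0^T|\Delta^i_t|^2dt$. Jensen's inequality gives $\E e^{cA^i/T}\le2$. Hence there is $a\in(0,1]$ such that
\begin{equation}\label{Ai}
\E^{Q^I}e^{3aA^i}\le4\qquad\text{for all } i\text{ and }I .
\end{equation}

We now verify \eqref{crude} for $\pi=P^n$. As in \cite{Lac18}, we switch off the interaction for the first $k$ particles by setting $Q=Q^{[n]\setminus[k]}$. Under $Q$, the processes $W^1,\dots,W^k$ remain independent Brownian motions and the initial law is unchanged. Therefore $(X^1,\dots,X^k)$ still has law $\rho^{\otimes k}$. Since $P^n=Z^{[k]}Q$, it follows that
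\[
f_k(X^1,\dots,X^k)=\E^Q[Z^{[k]}\,|\,X^1,\dots,X^k].
\]
Let $|r|\ge1$ and $s=r^2k/(an)\le1$. Convexity of $z^r$, \eqref{moment} under $Q$, and \eqref{Ai} give
\[
\int f_k^r\,d\rho^{\otimes k}\le\Big(\E^Q\exp\Big(\frac{3r^2}n\sum_{i\le k}A^i\Big)\Big)^{1/2}\le\Big(\frac1k\sum_{i\le k}\E^Qe^{3aA^i}\Big)^{s/2}\le2^s ,
\]
which is \eqref{crude}. We also record that, by \eqref{chain} and \eqref{Ai},
\begin{equation}\label{global}
H(P^n|\nu^{\otimes n})+nH(\nu|\rho)=H(P^n|\rho^{\otimes n})=\tfrac12\E^{P^n}A^1\le C .
\end{equation}

\subsection*{Proof of (1)}
Proposition \ref{pr:static} and monotonicity in $p$ prove the claim for $k\le c_pn$ and all $p\ge1$, with some small $c_p$. To reach $c_1=1$, it suffices to show that $D_1(P^n,\nu^{\otimes n})\le C$. One direction is \eqref{global}. For the other, let $q'\le2$ be conjugate to $q$. Then
\[
H(\nu^{\otimes n}|P^n)=nH(\nu|\rho)-\int\log Z^{[n]}\,d\nu^{\otimes n}\le C+\|f_1\|_{L^{q'}(\rho)}^n\|\log Z^{[n]}\|_{L^q(P)} .
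\]
The last norm is bounded by the Burkholder-Davis-Gundy inequality, because $[N^{[n]}]_T=\frac1n\sum_iA^i$. By \eqref{transfer} and duality, $\|f_1\|_{q'}\le2$. When $an\ge4$, \eqref{crude} gives the better bound $\|f_1\|_{q'}\le2^{2/(an)}$. In either case $\|f_1\|_{q'}^n\le2^{4/a}$.

\subsection*{Proof of (2)}
We first compare $\rho$ with $\mu$. Set
\[
v_t=\beta_n(t,X,\rho)-\beta(t,X,\mu),\qquad e(t)=\E^\mu\int_0^t|v_s|^2ds=2H(\mu^t|\rho^t).
\]
The process $v$ is bounded by $C$. By the Lipschitz bound for $\beta_n$ and \eqref{pinsker},
\[
|\beta_n(t,x,\rho)-\beta_n(t,x,\mu)|^2\le Ce(t).
\]
Hence $e(t)\le2\varepsilon_n^2+C\int_0^te(s)ds$ and $\varepsilon_n^2\le Ce(T)$. By Gronwall's inequality, $e(T)$ and $\varepsilon_n^2$ agree up to constant factors.

Let $Z_t$ be the density process of $\rho$ with respect to $\mu$. It\^o's formula gives
\[
\E^\mu\psi_r(Z_t)=\frac{r(r-1)}2\,\E^\mu\int_0^tZ_s^r|v_s|^2ds .
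\]
For $r\notin[0,1]$ we have $z^r\le C(1+\psi_r(z))$. Since $v$ is bounded, Gronwall's inequality yields $\E^\mu\psi_r(Z_T)\le Ce(T)$. For $r=1/2$, the identity reads
\[
\Hel^2(\rho^t,\mu^t)=\E^\mu(\sqrt{Z_t}-1)^2=\frac14\E^\mu\int_0^t\sqrt{Z_s}\,|v_s|^2ds .
\]
Combining this with $1\le2\sqrt z+4(\sqrt z-1)^2$ gives $e(T)\le C\,\Hel^2(\rho,\mu)$. In view of \eqref{psi}, we have shown
\begin{equation}\label{rhomu}
D_p(\rho,\mu)\le C\varepsilon_n^2,\qquad \Hel^2(\rho,\mu)\ge\varepsilon_n^2/C .
\end{equation}

By \eqref{global}, $\Hel^2(\nu,\rho)\le C/n$. The lower bounds in (2) follow from this, \eqref{rhomu}, the triangle inequality for $\Hel$, and \eqref{chain}.

For the upper bound, apply \eqref{triangle} twice, passing through $\nu^{\otimes k}$ and $\rho^{\otimes k}$. After decreasing $c_p$, Proposition \ref{pr:static} and \eqref{rhomu} give
\begin{equation}\label{combined}
D_p(P^{n,k},\mu^{\otimes k})\le C\Big(\frac{k^2}{n^2}+kH(\nu|\rho)+k\varepsilon_n^2\Big),\qquad k\le c_pn,\quad p\ge2 .
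\end{equation}
With \eqref{global}, this proves the claim for $k\le c_pn$. To reach $c_1=1$, it suffices to show $D_1(P^n,\mu^{\otimes n})\le C(1+n\varepsilon_n^2)$. The entropy inequality gives
\[
H(P^n|\mu^{\otimes n})\le2H(P^n|\rho^{\otimes n})+nR_2(\rho|\mu)\le C(1+n\varepsilon_n^2).
\]
In the other direction, Lemma \ref{le:sample}(1) with $m=\mu$ gives
\[
H(\mu^{\otimes n}|P^n)=\frac n2\,\E^{\mu^{\otimes n}}\int_0^T|\beta(t,X^1,\emp)-\beta(t,X^1,\mu)|^2dt\le C(1+n\varepsilon_n^2).
\]

\subsection*{Proof of (3)}
Lemma \ref{le:sample}(2) gives $\varepsilon_n\le Cn^{-\alpha}$. For $p=1$ and $k>c_2n$, the claim then follows from (2). By \eqref{combined}, it remains to prove $H(\nu|\rho)\le Cn^{-2\alpha}$.

Let $\F^1_t$ be the filtration of $X^1$. The innovations theorem and Girsanov's theorem give the formula (see \cite[Section 4]{Lac23})
\[
H(\nu^t|\rho^t)=\frac12\int_0^t\E^{P^n}\big|\E^{P^n}[\Delta^1_s\,|\,\F^1_s]\big|^2ds .
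\]
As in \cite{AL}, we separate a pairwise term from a remainder. Lemma \ref{le:sample}(2) with $m=\rho$ gives
\[
\Delta^1_s=\sum_{j=2}^nh_s(X^1,X^j)+R'_s,
\]
where $h_s$ depends only on the paths up to time $s$. By \eqref{transfer}, $\E^{P^n}|R'_s|^2\le2\|R'_s\|_{L^{2q}(P)}^2\le Cn^{-2\alpha}$.

Let $\pi_s$ be the conditional law of $X^2_{\cdot\wedge s}$ given $\F^1_s$ under $P^n$. By exchangeability, the conditional expectation of the sum is $(n-1)\langle\pi_s-\rho^s,h_s(X^1,\cdot)\rangle$. By \eqref{pinsker}, its square is at most $CH(\pi_s|\rho^s)$. The chain rule and part (1) with $k=2$ give
\[
\E^{P^n}H(\pi_s|\rho^s)\le H(P^{n,2}|\nu^{\otimes2})+H(\nu^s|\rho^s)\le Cn^{-2}+H(\nu^s|\rho^s).
\]
Thus $H(\nu^t|\rho^t)\le Cn^{-2\alpha}+C\int_0^tH(\nu^s|\rho^s)ds$, and Gronwall's inequality finishes the proof. \hfill\qedsymbol

\section{Proof of Theorem \ref{th:LD}}\label{se:LD}

\subsection*{The upper bound}
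Work under $\mu^{\otimes n}$. Then $dP^n/d\mu^{\otimes n}=\EE(N)_T$ for a martingale $N$ with $[N]_t-[N]_s=nF_{s,t}(\emp)$. Sanov's theorem in the $\tau$-topology \cite[Theorem 6.2.10]{DZ} states, for measurable $\tau$-closed $B$, that
\[
\limsup_n\frac1n\log\mu^{\otimes n}(\emp\in B)\le-\inf_BH(\cdot|\mu).
\]
Apply this to the preimages under the bounded function $F_{s,t}$ of finitely many short closed intervals. For $\Lambda>0$ with $\Lambda L(t-s)\le1$, this gives
\[
\limsup_n\frac1n\log\E e^{n\Lambda F_{s,t}(\emp)}\le\sup_m\big(\Lambda F_{s,t}(m)-H(m|\mu)\big)\le0 .
\]
Fix $0<\theta<\theta(LT)$, so that $\frac2L\int_\theta^1(z^{-1}-1)dz>T$. We can choose $1>\theta_0>\dots>\theta_M=\theta$ so that the Riemann sum
\[
\sum_j\frac1{L\Lambda_j}=\frac2L\sum_j(\theta_{j-1}^{-1}-1)(\theta_{j-1}-\theta_j)
\]
exceeds $T$. There is then a partition of $[0,T]$ with $\Lambda_jL(t_j-t_{j-1})\le1$ for all $j$. Lemma \ref{le:holder} yields
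\[
P^n(\emp\notin O)\le e^{o(n)}\mu^{\otimes n}(\emp\notin O)^\theta .
\]
Apply Sanov's theorem once more and let $\theta\uparrow\theta(LT)$.

\subsection*{Optimality of the constant}
Take $d=\sigma=1$, $b_0=0$ and $\lambda_0=N(0,1)$. Fix $\eta\in(0,1)$, and define $\vartheta$ and $h$ on $[0,T]$ by
\[
\vartheta'=-\frac{L\vartheta}{2(1-\vartheta)},\quad\vartheta_0=1-\eta,\qquad\quad h'=\frac{Lh}{2(1-\vartheta)^2},\quad h_T=1 .
\]
Then $\vartheta_T\to\theta(LT)$ as $\eta\to0$, and direct calculation gives
\begin{equation}\label{ODE}
\big(\sqrt{h'}-\sqrt{Lh/2}\big)^2=(\vartheta h)'.
\end{equation}
Define
\[
\phi_t(x)=h_t^{-1/2}\Big(\sqrt{h_0}\,x_0+\int_0^t\sqrt{h'_s}\,dx_s\Big).
\]
This is a continuous function of $(t,x)$, by integration by parts, and it is standard normal under $\gamma$. Let $\phi^R_t$ be its truncation to $[-R,R]$, and set $\beta(t,x,m)=\sqrt{L/2}\,\langle m,\phi^R_t\rangle$. Then $\mu=\gamma$ solves \eqref{MV}, and $F_{s,t}$ is weakly continuous. Since $\phi^R_t$ is a centered $1$-Lipschitz function of a standard normal variable, $\langle m,\phi^R_t\rangle^2\le2H(m|\gamma)$. So all hypotheses of the theorem hold. Moreover, the set $O=\{m:\langle m,\phi^R_T\rangle<1-\eta\}$ satisfies $\inf_{m\notin O}H(m|\mu)\ge(1-\eta)^2/2$.

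Let $m^*$ be the translate of $\gamma$ by the path $\sqrt{h_0}+\int_0^\cdot\sqrt{h'_s}\,ds$. Under $m^*$, $\phi_t$ has law $N(\sqrt{h_t},1)$. For large $R$ we therefore have $(m^*)^{\otimes n}(\emp\notin O)\to1$. By Girsanov's theorem and the law of large numbers,
\[
\frac1nH\big((m^*)^{\otimes n}\big|P^n\big)\to\frac{h_0}2+\frac12\int_0^T\Big(\sqrt{h'_t}-\sqrt{L/2}\,\langle m^*,\phi^R_t\rangle\Big)^2dt .
\]
By \eqref{ODE}, the right side tends to $(\vartheta_T+\eta h_0)/2\le(\vartheta_T+\eta)/2$ as $R\to\infty$. The inequality $\pi(B)\log(1/\pi'(B))\le H(\pi|\pi')+\log2$ now shows that, for large $R$,
\[
\liminf_n\frac1n\log P^n(\emp\notin O)\ge-\frac{\vartheta_T+2\eta}2 .
\]
Any admissible constant is thus at most $(\vartheta_T+2\eta)/(1-\eta)^2$. Let $\eta\to0$. \hfill\qedsymbol

\section{Proof of Theorem \ref{th:UiT}}\label{se:UiT}

All constants in this section are independent of time, and $\nu_t=P^{n,1}_t$. We verify \eqref{crude} for the time marginals and then estimate $H(\nu_t|\mu_t)$.

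\subsection*{Step 1: synchronous coupling}
Apply \eqref{monotone} to variables which equal $x$ and $y$ on an event of small probability and otherwise coincide. Letting that probability vanish gives
\begin{equation}\label{dissip}
(V(x,m)-V(y,m))\cdot(x-y)\le-\lambda|x-y|^2
\end{equation}
for $m$ with finite second moment. Taking $Y=0$ in \eqref{monotone} shows that $\mu_t$ has bounded second moment. Hence $x\cdot V(x,\mu_t)\le C-\lambda|x|^2/2$, and It\^o's formula gives $\sup_t\int e^{c|x|^2}\mu_t(dx)<\infty$.

Let $\bar X^i$ solve \eqref{MV} with the same initial state and noise as $X^i$, and let $\bar\mu^n$ be the empirical measure of the $\bar X^i$. Set
\[
e^i=X^i-\bar X^i,\qquad S=\sum_i|e^i|^2,\qquad \bar\Delta^i_t=V(\bar X^i_t,\bar\mu^n_t)-V(\bar X^i_t,\mu_t).
\]
Lemma \ref{le:sample} gives $\E\exp(cn|\bar\Delta^i_t|^2)\le2$. Apply \eqref{monotone} to a uniformly chosen index, and use \eqref{dissip} with $\W_1^2(\emp_t,\bar\mu^n_t)\le S_t/n$, to get
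\[
S'\le-\lambda S+C\sum_i|\bar\Delta^i|^2,\qquad (|e^i|^2)'\le-\lambda|e^i|^2+C(S/n+|\bar\Delta^i|^2).
\]
Integrating these in turn and using Jensen's inequality, we obtain
\begin{equation}\label{coupling}
\E\exp\big(c(S_t+n|e^i_t|^2+n|\bar\Delta^i_t|^2)\big)\le2 .
\end{equation}

\subsection*{Step 2: verification of \eqref{crude}}
We use a coupling by change of measure, in the spirit of \cite{ATW}. Fix $t$, let $t_0=(t-1)_+$, and define $Y^i_s=\bar X^i_s+(s-t+1)e^i_s$ on $[t_0,t]$. Then $Y^i_{t_0}=\bar X^i_{t_0}$, $Y^i_t=X^i_t$, and
\[
dY^i_s=(V(Y^i_s,\mu_s)+u^i_s)\,ds+dW^i_s,\qquad |u^i|^2\le C(|e^i|^2+S/n+|\bar\Delta^i|^2).
\]
Let $N=-\sum_{i\le k}\int_{t_0}^\cdot u^i_s\cdot dW^i_s$. By \eqref{coupling} and the local Novikov criterion, $\EE(N)$ is a martingale, and $\E\exp(cn[N]_t/k)\le2$. Under the measure with density $\EE(N)_t$, the vector $(Y^i_t)_{i\le k}$ has law $\mu_t^{\otimes k}$. Under the original measure it has law $P^{n,k}_t$. So, for $|r|\ge1$, Jensen's inequality and \eqref{moment} show that $f_k=dP^{n,k}_t/d\mu_t^{\otimes k}$ satisfies
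\[
\int f_k^r\,d\mu_t^{\otimes k}\le\E\,\EE(N)_t^{1-r}\le\big(\E\exp((r-1)(2r-1)[N]_t)\big)^{1/2}.
\]
This gives \eqref{crude} with $\rho=\mu_t$ and with $a$ independent of $t$. Taking $k=n$, it also gives
\begin{equation}\label{globalUiT}
\int f_n^{1+\epsilon}\,d\mu_t^{\otimes n}\le2
\end{equation}
for some fixed $\epsilon>0$. In particular, the $\nu_t$ are uniformly subgaussian, and $H(P^n_t|\mu_t^{\otimes n})\le C$. This proves the entropy bound when $k$ is at least a fixed multiple of $n$, so we may assume $n$ is large. By Proposition \ref{pr:static} and \eqref{triangle}, it remains only to prove $H(\nu_t|\mu_t)\le C/n^2$.

\subsection*{Step 3: the drift of one particle}
Define
\[
\zeta_t(x)=\E[V(X^1_t,\emp_t)\,|\,X^1_t=x]-V(x,\nu_t),
\]
and let $\pi_x$ be the conditional law of $X^2_t$ given $X^1_t=x$. Use Lemma \ref{le:sample}(2) with $U=V$ and $m=\mu_t$, viewing $R_x$ and $R'$ as functions on $(\R^d)^n$. Integrating the definition of $R_x$ against $\nu_t^{\otimes n}$, and subtracting from the conditional expectation of the definition of $R'$, gives
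\begin{align*}
\zeta_t(x)={}&(n-1)\langle\pi_x-\nu_t,h(x,\cdot)\rangle-\langle\nu_t,h(x,\cdot)\rangle+\E[R'\,|\,X^1_t=x]\\
&-\langle\nu_t^{\otimes n},R_x\rangle+\big(V_n(x,\nu_t)-V(x,\nu_t)\big).
\end{align*}
Each of the five terms is $O(1/n)$ in $L^2(\nu_t)$:
\begin{itemize}
\item for the first, use \eqref{pinsker} and $\int H(\pi_x|\nu_t)\nu_t(dx)=H(P^{n,2}_t|\nu_t^{\otimes2})\le C/n^2$, from Proposition \ref{pr:static};
\item for the second, use $|h|\le Cw/n$;
\item for the third, use H\"older's inequality and \eqref{globalUiT};
\item for the fourth, use Cauchy-Schwarz and $\|f_1\|_2^n\le C$, from \eqref{crude};
\item for the fifth, use the bias bound of Lemma \ref{le:sample}(2) with $m=\nu_t$.
\end{itemize}
Thus $\int|\zeta_t|^2d\nu_t\le C/n^2$.

\subsection*{Step 4: conclusion}
The mimicking theorem \cite[Corollary 3.7]{BS} says that the time marginals of an It\^o process with integrable coefficients are those of a weak solution of the SDE whose coefficients are the conditional expectations given the current state. It provides a process with
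\[
dY_s=(V(Y_s,\nu_s)+\zeta_s(Y_s))\,ds+dB_s,\qquad \mathrm{Law}(Y_s)=\nu_s .
\]
Let $\bar Y$ solve \eqref{MV} with initial state $Y_0$ and noise $B$. By \eqref{monotone} and Step 3,
\[
\frac d{ds}\E|Y_s-\bar Y_s|^2\le-\lambda\E|Y_s-\bar Y_s|^2+\frac C{n^2},
\]
so $\W_1^2(\nu_s,\mu_s)\le\E|Y_s-\bar Y_s|^2\le C/n^2$ for all $s$. As in Step 2, the process $\widetilde Y_s=\bar Y_s+(s-t+1)(Y_s-\bar Y_s)$ has law $\mu_{t_0}$ at time $t_0$ and law $\nu_t$ at time $t$. Its drift is $V(\widetilde Y_s,\mu_s)+u_s$, where
\[
|u_s|\le C\big(|Y_s-\bar Y_s|+\W_1(\nu_s,\mu_s)+|\zeta_s(Y_s)|\big).
\]
The Girsanov entropy bound gives $H(\nu_t|\mu_t)\le\frac12\E\int_{t_0}^t|u_s|^2ds\le C/n^2$. \hfill\qedsymbol

\end{document}
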